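# Convergence of metadynamics without the adiabatic hypothesis: sharp mixing times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study metadynamics with a constant deposition rate $\gamma$, for a jump process whose state space is divided into finitely many bins. We assume neither adiabatic separation nor any particular geometry. Let $S$ be the amount of penalty needed to flatten the initial profile. The position and the penalty converge exponentially fast after the time $S/\gamma$ if and only if the unpenalized process is uniformly ergodic and charges every bin, and this time is optimal. For reversible dynamics we determine the mixing time up to $O(1/\gamma)$, uniformly in the initial condition and in $\gamma\le1$, together with the cutoff profile as $\gamma\to0$. We also compute the leading bias of the free energy estimator, and show that metadynamics can slow down a simple random walk exponentially.

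## Introduction

The purpose of this paper is to determine how long metadynamics [LP02] takes to reach equilibrium. The algorithm penalizes the values that a collective variable $\xi$ has already taken. When the deposition rate is constant, the penalty never settles, and one studies the Markov process formed by the position and the penalty.

The closest earlier work is that of Jourdain, Lelièvre and Zitt [JLZ21]. They consider a nearest neighbour walk on a segment in the adiabatic case, where $\xi$ is the identity. Their Theorem 1.5 states that
$$\|P_t(z,\cdot)-\mu\|_{TV}\le Ce^{\chi S(z)-\delta t}\tag{1}$$
for some $\chi,\delta>0$, where $S$ is the amount of "sand" needed to flatten the initial profile. The proof uses the Ray–Knight representation of [TV11], which is tied to the segment. They conjecture the same result on the circle. They also introduce a non-adiabatic version, with sites grouped into bins, and analyse a simplified three-state example of it.

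Eberle and Lörler [EL25] later studied a related adiabatic walk on a circle of $n$ sites. They bound its relaxation time from below by $cn^{3/2}$, and from above by $Cn^2$ when the position is also resampled. Both bounds use the explicit invariant measure, which is not available without adiabatic separation. For the Wang–Landau algorithm with a fixed step, Jacob and Ryder [JR14] prove convergence of the frequencies of visits when the proposal density is bounded below. Vanishing deposition rates are treated in [DPV14, FJLS17], and a deterministic adiabatic limit in [BR26].

We extend (1) to arbitrary bins and state spaces, under a necessary and sufficient condition, and with the optimal ratio $\chi/\delta$. For reversible dynamics with $B$ bins and unit inverse temperature, we then show that the mixing time is
$$\frac{B}{2\gamma}\log\Big(1+\frac{e^{2S/B}-1}{\sqrt\gamma}\Big)+O\Big(\frac1\gamma\Big),$$
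uniformly in the initial condition and in $\gamma\le1$. The degrees of freedom hidden from $\xi$ affect only the error term.

These results are stated in Section 1. Section 2 describes two effects of the hidden degrees of freedom: a bias, and a possible exponential slowdown. The proofs are in Section 3.

## 1. Ergodicity of metadynamics without adiabatic separation

### 1.1 The model

Let $E$ be a standard Borel space and $q(x,dy)$ a jump kernel with $\sup_xq(x,E)<\infty$. Let $\xi:E\to\{1,\dots,B\}$ be measurable, with $B\ge2$. The bins are the sets $E_b=\xi^{-1}(b)$. For $\psi\in\mathbb R^B$, put
$$q_\psi(x,dy)=e^{\psi_{\xi(x)}-\psi_{\xi(y)}}q(x,dy),\qquad L_\psi f(x)=\int q_\psi(x,dy)\,(f(y)-f(x)).$$
The walker $X_t$ jumps according to $q_{\Psi_t}$, where
$$\Psi_t(b)=\Psi_0(b)+\gamma\int_0^t\mathbf 1_{E_b}(X_s)\,ds .$$
The rates are bounded on bounded time intervals, so there is no explosion. An inverse temperature $\beta$ is restored by replacing $(\Psi,\gamma)$ with $(\beta\Psi,\beta\gamma)$. Nearest neighbour walks on a segment give the models of [JLZ21, Sections 1.2 and 2.2.1].

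Let $\mathrm{pr}$ be the orthogonal projection onto $\mathcal H=\{\theta\in\mathbb R^B:\sum_b\theta_b=0\}$, and let $\Theta_t=\mathrm{pr}\,\Psi_t$. Then $Z_t=(X_t,\Theta_t)$ is a Markov process, with semigroup $P_t$ and generator
$$\mathcal Lf=L_\theta f+\gamma\,v\cdot\nabla_\theta f,\qquad v_b=\mathbf 1_{E_b}-\tfrac1B .$$
We write $z=(x,\theta)$ for the starting point. As in [JLZ21], set
$$S(\psi)=\sum_b(\max\psi-\psi_b).$$
Our basic assumption concerns only the unpenalized process.

**(H1)** There is a probability measure $\pi$ with $\pi(E_b)>0$ for all $b$ and $\sup_x\|e^{tL_0}(x,\cdot)-\pi\|_{TV}\to0$.

Every irreducible chain on a finite set satisfies (H1) when the bins are nonempty.

### 1.2 Longtime convergence results

Total variation distances take values in $[0,1]$.

**Theorem 1.1.** *Let $\gamma>0$. Assumption (H1) holds if and only if there are a probability measure $\mu_\gamma$ and constants $C,c>0$ such that, for all $z$ and $t\ge0$,*
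$$d_z(t):=\|P_t(z,\cdot)-\mu_\gamma\|_{TV}\le Ce^{-c(\gamma t-S(\theta))}.\tag{2}$$
*In that case $\mu_\gamma$ is the unique invariant probability measure, and the constants can be chosen so that $\mu_\gamma(e^{cS})\le C$ and*
$$1-d_z(t)\le Ce^{-c(S(\theta)-\gamma t)}.\tag{3}$$
*They are uniform for $\gamma$ in compact subsets of $(0,\infty)$.*

Thus there is a cutoff at time $S/\gamma$, with a window that stays bounded as $S\to\infty$. The circle is a special case.

The proofs of [JLZ21, Theorems 1.6 and 1.7] use only a bound of the form (1) with $\mu(e^{\chi S})<\infty$. They therefore give the strong law and the central limit theorem for $t^{-1}\int_0^tf(Z_s)\,ds$, from any initial law, whenever $f$ is measurable and bounded by a polynomial in $|\theta|$.

To describe the dependence on $\gamma$, we add a second assumption.

**(H2)** The measure $\pi$ is reversible for $q$, and $\pi(E_b)=1/B$ for all $b$.

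The second condition is only a normalization. Indeed, $q_\theta$ is reversible for $\pi_\theta\propto e^{-2\theta_{\xi}}\pi$. Let $A=-\frac12\mathrm{pr}(\log\pi(E_b))_b$ be the free energy. Replacing $q$ by $q_{-A}$ and $\theta$ by $\theta+A$ gives equal weights to the bins, and preserves (H1) by Section 3.1. A run started with no penalty then has $\Theta_0=A$.

Let $u_b=\int_0^\infty e^{tL_0}v_b\,dt$, so that $-L_0u_b=v_b$ and $\pi(u_b)=0$. Define
$$\lambda=\frac2B,\qquad \Phi(\theta)=\frac12\,\mathrm{pr}\,(e^{2\theta_b})_b,\qquad \Sigma_{bb'}=\frac{\pi(v_bu_{b'})}\lambda,$$
$$T_\gamma(\theta)=\frac1{\lambda\gamma}\log\Big(1+\frac{e^{\lambda S(\theta)}-1}{\sqrt\gamma}\Big).$$
The matrix $\Sigma$ is symmetric and positive definite on $\mathcal H$. To see this, note that $\lambda\,y\cdot\Sigma y$ is the Dirichlet energy of $y\cdot u$. If it vanishes for some $y\in\mathcal H$, then $y_{\xi}=y\cdot v=0$ holds $\pi$-a.e., so $y=0$.

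**Theorem 1.2.** *Assume (H1) and (H2).*

*(i) For every $\lambda'\in(0,\lambda)$ there are $\gamma_0,C>0$ such that, for all $\gamma\le\gamma_0$, all $z$ and all $t\ge0$,*
$$d_z(t)\le Ce^{-\lambda'\gamma(t-T_\gamma(\theta))},\qquad 1-d_z(t)\le Ce^{-\lambda\gamma(T_\gamma(\theta)-t)}.$$

*(ii) Let $G$ be a standard real Gaussian variable. For every $z$ and $s\in\mathbb R$,*
$$\lim_{\gamma\to0}d_z\Big(\frac{\frac12\log(1/\gamma)+s}{\lambda\gamma}\Big)=\mathbb P\Big[|G|\le\tfrac12e^{-s}\,|\Sigma^{-1/2}\Phi(\theta)|\Big].$$

For $\theta\ne0$ this profile is of order $e^{-s}$ as $s\to\infty$. Hence the upper bound in (i) fails for every $\lambda'>\lambda$.

On compact ranges of $\gamma$ we have $\gamma T_\gamma=S+O(1)$, so the two theorems combine as follows.

**Corollary 1.3 (Mixing time).** *Assume (H1) and (H2), and let $\gamma_1>0$. There is $C$ such that, for all $\gamma\le\gamma_1$, all $z$ and all $\varepsilon\in(0,1)$,*
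$$\big|\inf\{t:d_z(t)\le\varepsilon\}-T_\gamma(\theta)\big|\le\frac C\gamma\log\frac1{\varepsilon(1-\varepsilon)}.$$

### 1.3 A key tool: the growth of the maximum

Let $M_t=\max\Psi_t-\max\Psi_0$. As in [JLZ21], the starting point is the identity
$$S(\Theta_t)=S(\theta)-\gamma t+BM_t.\tag{4}$$
There, $M_t$ is shown to be a small fraction of $t$ for suitably separated initial profiles. We show that it remains of order one during the whole filling phase, from every initial profile. For $R\ge1$, let
$$\tau=\inf\{t\ge0:S(\Theta_t)\le R\}.$$

**Proposition 1.4.** *Assume (H1), and consider the estimate*
$$\mathbb E_z\big[e^{aBM_\tau}\big]\le C\quad\text{for all }z\text{ and all }\gamma\le\gamma_1.\tag{5}$$
*(i) For every $\gamma_1>0$, it holds for some $a,R,C>0$.*

*(ii) For every $a>0$, it holds for some $\gamma_1,R,C>0$.*

*Remark.* Our proofs use bounded unpenalized rates and a penalty deposited in one bin at a time. Diffusions and overlapping hills are not covered.

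## 2. Effects of the hidden degrees of freedom

### 2.1 The bias of the free energy estimator

Under (H2), the limiting error of the time-averaged penalty, as an estimator of minus the free energy, is $\mu_\gamma(\theta)$.

**Theorem 2.1.** *Assume (H1) and (H2). As $\gamma\to0$,*
$$\mu_\gamma(\theta_b)=\frac{\gamma B}4\iint\pi(dx)q(x,dy)\,\big(u_{\xi(x)}(y)-u_{\xi(y)}(x)\big)\big(u_b(y)-u_b(x)\big)+O(\gamma^2).$$

In the adiabatic case, where $L_0$ preserves the functions of $\xi$, one has $u_b(x)=2\Sigma_{\xi(x),b}$. The integrand then vanishes because $\Sigma$ is symmetric.

Expansions of this form are known for stochastic approximation with a parameter confined to a compact set [AG24]. Here the parameter is unbounded, and the coefficient is explicit.

### 2.2 An exponential slowdown

One might hope that the constants in Section 1 are polynomial in the size and the mixing time of the unpenalized chain. This is false, even with two bins and a flat potential.

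Let $(s_k)_{k\in\mathbb Z}$ have period $7$, with
$$(s_1,\dots,s_7)=(1,-1,1,1,-1,-1,-1).$$
For a positive multiple $N$ of $7$, take $E=\{-N,\dots,N\}$, with unit nearest neighbour rates and two bins labelled by $\xi(k)=s_{|k|}$.

**Theorem 2.2.** *For every sufficiently small $\gamma>0$, there are $C,c>0$, independent of $N$, such that for all $t\ge0$,*
$$d_{(N,0)}(t)\ge\tfrac12-Cte^{-cN}.$$

The unpenalized walk mixes in time $O(N^2)$. The fluctuations of the penalty create a current towards the two endpoints, as in a Brownian ratchet [Rei02].

## 3. Mathematical analysis

After some preliminaries, we prove Proposition 1.4 in Section 3.2 and Theorem 1.1 in Section 3.3. Section 3.4 gives moment bounds and weak limits for small $\gamma$, and Section 3.5 turns them into total variation estimates. The last three sections prove Theorems 1.2, 2.1 and 2.2.

Constants may change from line to line. They do not depend on $z$, on $t$, or on $\gamma$ within the range under consideration.

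### 3.1 Preliminaries

Fix $\Lambda>0$ with $\Lambda\ge2\sup_xq(x,E)$. Then $Q=I+L_0/\Lambda$ is a Markov kernel and $Q\ge I/2$. Jumps from a point to itself have no effect, so we may take $q=\Lambda Q$.

Under (H1), there are $n\ge1$ and $\rho>0$ such that, for all $x,x',b$ and all measurable $F$,
$$Q^n(x,E_b)\ge\rho,\qquad Q^n(x,F)+Q^n(x',F^c)\ge\rho.\tag{6}$$
Indeed, let $\epsilon=\frac14\min_b\pi(E_b)$ and choose $t$ with $e^{tL_0}(x,F)\ge\pi(F)-\epsilon$ for all $x,F$. Truncate the Poisson expansion of $e^{t\Lambda(Q-I)}$ at an index $n$ whose tail is at most $\epsilon$. Since $Q^n\ge2^{-n}Q^k$ for $k\le n$, we get $Q^n(x,F)\ge2^{-n}(\pi(F)-2\epsilon)$, which gives (6).

The Markov kernel $I+L_\theta/(\Lambda e^{S(\theta)})$ dominates $e^{-2S(\theta)}Q$. It therefore satisfies (6) with constant $\rho e^{-2nS(\theta)}$. By Dobrushin's contraction, $L_\theta$ satisfies (H1), and its invariant law $\pi_\theta$ obeys
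$$\Big\|\int_0^\infty(e^{tL_\theta}f-\pi_\theta f)\,dt\Big\|_\infty\le Ce^{2nS(\theta)}\|f\|_\infty.\tag{7}$$

Next, suppose that $\max\Psi_0-\min\Psi_0+\gamma t\le r$. Up to time $t$, the rates are within a factor $e^r$ of $q$. The law of the jump times and positions, on the event that there are exactly $k$ jumps in $[0,t]$, thus dominates
$$e^{-\Lambda e^rt}(\Lambda e^{-r})^k\,\mathbf 1_{\{0<t_1<\dots<t_k<t\}}\,dt_1\cdots dt_k\;Q(x,dx_1)\cdots Q(x_{k-1},dx_k).\tag{8}$$

Finally, for a weight $U\ge1$ write $\|\sigma\|_U=\int U\,d|\sigma|$. Suppose that a Markov kernel $P$ satisfies
$$\|P(z,\cdot)-P(z',\cdot)\|_U\le\kappa\,(U(z)+U(z'))\quad\text{for all }z,z'.\tag{9}$$
Then $\|\sigma P\|_U\le\kappa\|\sigma\|_U$ for every signed measure $\sigma$ of mass zero. This follows by integrating (9) against $\sigma^+\otimes\sigma^-$ and dividing by the mass of $\sigma^+$.

### 3.2 Proof of Proposition 1.4

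Fix $\gamma_1$ and let $\gamma\le\gamma_1$. The *depth* of the bin $b$ is $\max\psi-\psi_b$.

**Lemma 3.1.** *For every $r\ge0$ there is $\delta(r)>0$ with the following property. Let $\mathcal C$ be a proper subset of the bins, all of initial depth at most $r$. A walker started in $\mathcal C$ leaves it by time $1$ with probability at least $\delta(r)$.*

*Proof.* Suppress the jumps that leave $\mathcal C$, and let $k_s$ be their total rate along the resulting process. The probability of no exit is the expectation of $\exp(-\int_0^1k_s\,ds)$ for that process.

Raising the initial heights outside $\mathcal C$ to $\max\psi$ leaves that process unchanged and decreases $k_s$. We may thus assume that all depths are at most $r$. Now apply (8) with $k=n$, $t=1$ and $r+\gamma_1$ in place of $r$, and use (6) for a bin outside $\mathcal C$. ∎

**Step 1: one more bin comes close to the maximum.** Suppose that at least $k$ bins have depth at most $r$, where $1\le k<B$. Let $\mathcal C$ consist of $k$ of them, and normalize $\max\Psi_0=0$. Put $m=\gamma_1+1$ and $\delta=\delta(r+m)$, and take $r'>r+m$.

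Let $\sigma$ be the first time at which $M_t=m$ or at least $k+1$ bins have depth at most $r'$. It is finite by (4). Before $\sigma$, the bins of $\mathcal C$ have heights in $[-r,m]$ and depths at most $r+m$. All other bins therefore have depth greater than $r'$, and height less than $m-r'<0$.

The expected number of entries into $\mathcal C$ before $\sigma$ is consequently at most
$$\Lambda e^r\sum_{b\notin\mathcal C}\mathbb E\int_0^\sigma e^{\Psi_s(b)}\mathbf 1_{E_b}(X_s)\,ds\le\frac{\Lambda B}\gamma e^{r+m-r'},$$
because the integrand equals $\gamma^{-1}\frac d{ds}e^{\Psi_s(b)}$.

By Lemma 3.1, each sojourn in $\mathcal C$, truncated at $\sigma$, lasts more than $j\in\mathbb N$ with conditional probability at most $(1-\delta)^j$. Its conditional mean is at most $1/\delta$. Let $D_0$ be the length of the initial sojourn, possibly zero, and $D_1$ the total length of the later ones. Then
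$$\mathbb E[\gamma D_1]\le\eta:=\Lambda Be^{r+m-r'}/\delta .$$
Only deposits in $\mathcal C$ raise the maximum before $\sigma$, so $M_\sigma\le\gamma(D_0+D_1)$. Hence
$$\mathbb P[M_\sigma=m]\le\mathbb P[\gamma D_0>\gamma_1]+\mathbb P[\gamma D_1\ge1]\le(1-\delta)^{\lfloor\gamma_1/\gamma\rfloor}+\eta.\tag{10}$$
For large $r'$ this is at most $1-\delta/2$, for all $\gamma\le\gamma_1$.

**Step 2: iteration.** Start with $k=1$ and $r=0$, and apply Step 1 successively $B-1$ times. If $M_\sigma<m$ each time, then all depths become bounded by a fixed constant before the maximum has grown by $Bm$. Thus, for some $R$ and $\kappa<1$,
$$\sup_z\mathbb P_z[M_\tau>Bm]\le\kappa.$$
The strong Markov property gives $\mathbb P_z[M_\tau>jBm]\le\kappa^j$, which proves (i).

For (ii), make the construction with $\gamma_1=1$. Choose each successive $r'$ so that $\eta$ is small, and then restrict $\gamma$ so that the first term of (10) is small at every step. This makes $\kappa$ arbitrarily small while $m=2$ stays fixed. ∎

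**Consequences.** Whenever (5) holds, put $W=e^{aS}$. By (4),
$$\mathbb E_z[e^{a\gamma\tau}]\le CW(z),\qquad \mathbb E_z[W(Z_t);\tau>t]\le Ce^{-a\gamma t}W(z).\tag{11}$$
On $\{\tau\le t\}$ we have $S(\Theta_t)\le R+B\gamma t$. Hence $P_{T/\gamma}W\le W/2+C$ for a fixed large $T$. Iterating shows that $\sup_tP_tW$ is bounded on $\{S\le R\}$. The Markov property at $\tau$ and (11) now give
$$P_tW\le C\,(1+e^{-a\gamma t}W)\qquad(t\ge0).\tag{12}$$
In case (i), all constants depend only on $B,\Lambda,\gamma_1$ and on the numbers $n,\rho$ in the *first* inequality of (6).

### 3.3 Proof of Theorem 1.1

In Steps 1 to 3 we assume (H1) and take $\gamma\in[\gamma_0,\gamma_1]$.

**Step 1: overlap.** Let $R'>0$ and $T>B(R'+2)$. We claim that, for some $\alpha\in(0,1)$,
$$\|P_{T/\gamma}(z,\cdot)-P_{T/\gamma}(z',\cdot)\|_{TV}\le1-\alpha\quad\text{if }S(\theta),S(\theta')\le R'.\tag{13}$$

Use (8) with $k=(B+1)n$, and keep only the paths with $x_{bn}\in E_b$ for every $b$. Let $h_0,\dots,h_k$ be the holding times. Fix those with index outside $\{n,2n,\dots,Bn\}$ in $[0,1/(k\gamma)]$. They deposit a vector $w\ge0$ with $\sum_bw_b\le1$. We have $\Theta_{T/\gamma}=\vartheta$ exactly when
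$$\gamma h_{bn}=\vartheta_b+T/B-\theta_b-w_b\qquad(1\le b\le B).$$
These times are positive for $\vartheta$ in the unit ball $\mathcal B$ of $\mathcal H$, and the change of variables is affine. Therefore
$$P_{T/\gamma}(z,\cdot)\ge c\,(\nu_xQ^n)\otimes\mathrm{Leb}_{\mathcal B}.$$
Here $\nu_x$ is the law of $x_{Bn}$ for the chain $Q$, restricted to the retained paths. By (6), $\nu_x$ has mass at least $\rho^B$, and $\nu_xQ^n\wedge\nu_{x'}Q^n$ has mass at least $\rho^{B+1}$. This proves (13).

**Step 2: contraction.** We follow the proof of Harris' theorem in [HM11]. By (12), there is $K\ge1$ such that $P=P_{T/\gamma}$ satisfies $PW\le W/4+K$ for all large $T$. Choose $T$ so that (13) also holds on $\{W\le8K\}$.

Let $\epsilon=\alpha/(2K)$, $U=1+\epsilon W$ and $\omega=W(z)+W(z')$. The left side of (9) is at most $2-\alpha+\epsilon\omega/4$ if $\omega\le8K$, and at most $2+\epsilon\omega/2$ otherwise. Since $U(z)+U(z')=2+\epsilon\omega$, (9) holds with some $\kappa<1$.

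Thus $P$ has a unique fixed point $\mu_\gamma$ among the probability measures that integrate $W$. Each $\mu_\gamma P_t$ is such a fixed point too, so $\mu_\gamma$ is invariant. Moreover $\mu_\gamma(W)\le C$, and $d_z(t)\le Ce^{-c\gamma t}$ on $\{S\le R\}$. We may take $c\le a$ and $C\ge1$.

**Step 3: the two bounds.** The Markov property at $\tau$, Jensen's inequality and (11) give
$$d_z(t)\le C\,\mathbb E_z[e^{-c\gamma(t-\tau)}]\le Ce^{-c(\gamma t-S(\theta))}.$$
This proves (2), and uniqueness follows. By (4), the set $\{S\ge S(\theta)-\gamma t\}$ has full measure under $P_t(z,\cdot)$. Its $\mu_\gamma$-measure is at most $Ce^{-c(S(\theta)-\gamma t)}$, which proves (3).

**Step 4: necessity.** Assume (2), and choose $t$ with $d_{(x,0)}(t)\le1/4$ for all $x$. Started from $(x,0)$, the law of the walker on $[0,t]$ has a density with respect to the unpenalized law. This density is at most $e^{\Lambda t+\gamma tJ}$, where the number of jumps $J$ is Poisson with mean $\Lambda t$ under the unpenalized law. Its second moment is therefore bounded by some $K$ independent of $x$.

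For any $x,x',F$, one of $\mathbb P_{(x,0)}[X_t\in F]$ and $\mathbb P_{(x',0)}[X_t\notin F]$ is at least $1/4$. By the Cauchy–Schwarz inequality,
$$e^{tL_0}(x,F)+e^{tL_0}(x',F^c)\ge\frac1{16K}.$$
So the unpenalized process is uniformly ergodic, with some invariant law $\pi$.

If $\pi(E_b)=0$, then from $\pi$-almost every point it spends no time in $E_b$. By absolute continuity, neither does the walker. Then $\Theta_t(b)=-\gamma t/B$, which contradicts (2). ∎

### 3.4 Averaging for small deposition rates

We assume (H1) and (H2) until the end of Section 3.7.

Call $f(x,\theta)$ *tame* if $\theta\mapsto f(\cdot,\theta)$ is smooth for the supremum norm, and each derivative, including that of order zero, has a bound of the form $Ce^{CS(\theta)}$. Put
$$\bar f(\theta)=\pi_\theta(f(\cdot,\theta)),\qquad \hat f=\int_0^\infty e^{tL_\theta}(f-\bar f)\,dt,$$
so that $-L_\theta\hat f=f-\bar f$.

Both operations preserve tameness. For $\bar f$, use the formula for $\pi_\theta$. For $\hat f$, write $\hat f+\bar f=(\Pi_\theta-L_\theta)^{-1}f$, where $\Pi_\theta f$ is the constant function $\pi_\theta f$. The inverse is bounded by (7). Its derivatives are sums of products of this inverse and of derivatives of $\Pi_\theta-L_\theta$.

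Let $f$ be tame and $p<\infty$. By Proposition 1.4(ii) and (12), for small $\gamma$ the norm $\|f(Z_t)\|_p$ is bounded uniformly in $\gamma$, in $t$, and in $\theta$ in a bounded set. The same holds under $\mu_\gamma$. Each argument below uses this for finitely many pairs $(f,p)$.

The averaged drift is $\bar v_b(\theta)=e^{-2\theta_b}/\sum_ie^{-2\theta_i}-1/B$. Exponentiating the penalty, a familiar device in this subject (see [FJLS17]), makes it exactly linear:
$$\bar v\cdot\nabla\Phi=\mathrm{pr}\,(e^{2\theta_b}\bar v_b)_b=-\lambda\Phi.\tag{14}$$
Near zero, $\Phi(\theta)=\theta+O(|\theta|^2)$. On $\mathcal H$ we have $2\max\theta=\lambda S$ and $-(B-1)\max\theta\le\min\theta\le0$. Since $|\Phi|$ is comparable to $e^{2\max\theta}-e^{2\min\theta}$, it follows that
$$|\Phi|\asymp e^{\lambda S}-1,\qquad|\theta|\le C|\Phi(\theta)|.\tag{15}$$
From now on we use the weight
$$U=1+|\Phi|/\sqrt\gamma\;\asymp\;e^{\lambda\gamma T_\gamma}.$$

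Note that $\hat v(\cdot,0)=u$. For a smooth function $g(\theta)$, the usual perturbed test function computation gives
$$\mathcal L(g+\gamma\,\hat v\cdot\nabla g)=\gamma\,\bar v\cdot\nabla g+\gamma^2\,v\cdot\nabla(\hat v\cdot\nabla g).\tag{16}$$

**Lemma 3.2.** *Let $p\ge2$ and let $\gamma$ be small enough. For $\theta$ in a bounded set and all $t\ge0$,*
$$\|\Phi(\Theta_t)-e^{-\lambda\gamma t}\Phi(\theta)\|_p\le C\sqrt\gamma.\tag{17}$$
*Moreover $\mu_\gamma(U)\le C$ and, for all $z$ and $t\ge0$,*
$$\|U(Z_t)\|_p\le C\,(1+e^{-\lambda\gamma t}U(z)).\tag{18}$$

*Proof.* Let $w=\hat v\cdot\nabla\Phi$, and let $N_t$ be the compensated sum of the jumps of $w(Z_t)$. By (14) and (16),
$$\mathcal L(\Phi+\gamma w)=-\lambda\gamma(\Phi+\gamma w)+\gamma^2(\lambda w+v\cdot\nabla w).$$
Variation of constants and tameness give, uniformly in $t$,
$$\Phi(\Theta_t)=e^{-\lambda\gamma t}\Phi(\theta)+\gamma\int_0^te^{-\lambda\gamma(t-s)}dN_s+O_{L^p}(\gamma).\tag{19}$$
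For fixed $t$, the stochastic term is the final value of a martingale. Its predictable bracket is $O(\gamma)$ in $L^{p/2}$, and the expected sum of the $p$-th powers of its jump sizes is $O(\gamma^{p-1})$. The Burkholder–Rosenthal inequality
$$\mathbb E|Y_t|^p\le C_p\Big(\mathbb E\langle Y\rangle_t^{p/2}+\mathbb E\sum_{s\le t}|\Delta Y_s|^p\Big)$$
yields (17).

Now take $a=p\lambda$ in Proposition 1.4(ii). If $S(\theta)\le R$, then (18) follows from (17). Otherwise, use (11), and apply (17) after the time $\tau$:
$$\mathbb E|\Phi(\Theta_t)|^p\le Ce^{p\lambda(S(\theta)-\gamma t)}+C\gamma^{p/2}.$$
In this case $e^{\lambda S(\theta)}\le C|\Phi(\theta)|$, so (18) holds again. Letting $t\to\infty$ bounds $\mu_\gamma(U)$. ∎

**Lemma 3.3.** *Let $\gamma\to0$, with $z$ and $t$ depending on $\gamma$. Suppose that $\theta$ stays bounded, that $\gamma t\to T\in(0,\infty]$, and that $\gamma^{-1/2}e^{-\lambda\gamma t}\Phi(\theta)\to y$. Then*
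$$\Theta_t/\sqrt\gamma\Rightarrow\mathcal N\big(y,(1-e^{-2\lambda T})\Sigma\big).$$
*Under $\mu_\gamma$, one has $\theta/\sqrt\gamma\Rightarrow\mathcal N(0,\Sigma)$.*

*Proof.* Divide (19) by $\sqrt\gamma$. The martingale now has bracket $\int_0^tk(s)\Gamma(Z_s)\,ds$, where
$$k(s)=\gamma e^{-2\lambda\gamma(t-s)},\qquad\Gamma(x,\theta)=\int q_\theta(x,dx')\,(w(x',\theta)-w(x,\theta))^{\otimes2}.$$
The function $\Gamma$ is tame, and reversibility gives $\bar\Gamma(0)=2\lambda\Sigma$.

Write $\Gamma-\bar\Gamma=-\mathcal L\hat\Gamma+\gamma v\cdot\nabla\hat\Gamma$, and integrate by parts against $k$. The martingale term is $O(\sqrt\gamma)$ in $L^2$, and the other terms are $O(\gamma)$. Next, by (15) and (17),
$$\mathbb E|\bar\Gamma(\Theta_s)-\bar\Gamma(0)|\le C\|\Phi(\Theta_s)\|_2\le C\sqrt\gamma\,e^{\lambda\gamma(t-s)}.$$
The integral of this bound against $k$ is $O(\sqrt\gamma)$. So the bracket converges in probability to $(1-e^{-2\lambda T})\Sigma$.

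The expected sum of the fourth powers of the jump sizes is $O(\gamma)$, which gives the Lindeberg condition. Convergence of the bracket and the Lindeberg condition are the hypotheses of the martingale central limit theorem [JS03, Section VIII.3]. It yields the stated limit for $\Phi(\Theta_t)/\sqrt\gamma$, and hence for $\Theta_t/\sqrt\gamma$.

For the last assertion, take $\theta=0$ and $t\ge\gamma^{-2}$ so large that $d_z(t)\le\gamma$. ∎

### 3.5 From weak convergence to total variation

The penalty is a deterministic function of the path of the walker. To make two penalties meet, we stretch the time spent in each bin.

**Lemma 3.4.** *For every $\epsilon>0$ there is $C_\epsilon$ such that, for all $r,\eta>0$,*
$$\limsup_{\gamma\to0}\ \sup\|P_{\epsilon/\gamma}(z,\cdot)-P_{\epsilon/\gamma}(z',\cdot)\|_{TV}\le C_\epsilon\eta.$$
*The supremum is over all $x,x'$ and all $|\theta|,|\theta'|\le r\sqrt\gamma$ with $|\theta-\theta'|\le\eta\sqrt\gamma$.*

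*Proof.* Suppose first that $x=x'$. Take $\Psi_0=\theta$, so that $\sum_b\Psi_t(b)=\gamma t$, and let $\ell=\epsilon/(2B)$. For small $\gamma$, let $f_b$ be the increasing map that sends $[\theta_b,\ell]$ affinely onto $[\theta'_b,\ell]$ and is the identity above $\ell$. Then
$$|f_b(h)-h|+|f_b'(h)-1|\le C_\epsilon\eta\sqrt\gamma.$$
Define a clock and a new process by
$$\zeta(t)=\frac1\gamma\sum_bf_b(\Psi_t(b)),\qquad\tilde X_{\zeta(t)}=X_t,\qquad\tilde\Psi_{\zeta(t)}(b)=f_b(\Psi_t(b)).$$
We have $\zeta(0)=0$, and $\zeta'(t)=f_b'(\Psi_t(b))$ when $X_t\in E_b$. It follows that
$$\tilde\Psi_t(b)=\theta'_b+\gamma\int_0^t\mathbf 1_{E_b}(\tilde X_s)\,ds.$$

The jump kernel of $\tilde X$ at time $\zeta(t)$ is $q_{\Psi_t}/\zeta'(t)$. It thus has the form $\varrho\,q_{\tilde\Psi}$, where $\varrho$ depends on the current state and the target, and $|\varrho-1|\le C_\epsilon\eta\sqrt\gamma$. The rates are bounded by $C_\epsilon$ on $[0,\epsilon/\gamma]$. By Girsanov's formula, the relative entropy of $\tilde X$ on this interval, with respect to the walker started from $(x,\theta')$, is
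$$\mathbb E\int_0^{\epsilon/\gamma}\!\!\int(\varrho\log\varrho-\varrho+1)\,q_{\tilde\Psi_s}(\tilde X_s,dy)\,ds\le C_\epsilon\eta^2.$$
By Pinsker's inequality, the two laws are within $C_\epsilon\eta$ in total variation.

At $t=\epsilon/\gamma$ we have $\Psi_t(b)=2\ell+\Theta_t(b)$. By (17), all these heights exceed $\ell$ with probability tending to one. On that event $\zeta(t)=t$ and $(\tilde X_t,\tilde\Psi_t)=(X_t,\Psi_t)$. This settles the case $x=x'$.

In general, first run both processes for a fixed time $s$. During this time their rates are $(1+O(\sqrt\gamma))q$. They can therefore be coupled so that their positions at time $s$ differ with probability at most
$$2\sup_x\|e^{sL_0}(x,\cdot)-\pi\|_{TV}+o(1).$$
Their penalties have moved by $O(\gamma)$. Apply the first case with $(\epsilon/2,2r,2\eta)$, use that total variation decreases in time, and let $s\to\infty$. ∎

**Corollary 3.5.** *Let $\nu_\gamma,\nu'_\gamma$ be laws on $E\times\mathcal H$ under which $\theta/\sqrt\gamma$ converges weakly to $m$ and $m'$ respectively. For every $\epsilon>0$,*
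$$\limsup_{\gamma\to0}\|\nu_\gamma P_{\epsilon/\gamma}-\nu'_\gamma P_{\epsilon/\gamma}\|_{TV}\le\|m-m'\|_{TV}.$$

*Proof.* Choose finitely many disjoint cells in $\mathcal H$, of diameter at most $\eta$, with $(m+m')$-null boundaries and total $m$-mass at least $1-\eta$. The two laws can be coupled so that the rescaled penalties lie in the same cell with probability at least $1-\|m-m'\|_{TV}-\eta-o(1)$. Apply Lemma 3.4 on this event, and let $\eta\to0$. ∎

### 3.6 Proof of Theorem 1.2

**The profile.** Let $t$ be the time in (ii), and $y=e^{-s}\Phi(\theta)$. Total variation is lower semicontinuous under weak convergence, so Lemma 3.3 gives
$$\liminf d_z(t)\ge\|\mathcal N(y,\Sigma)-\mathcal N(0,\Sigma)\|_{TV}=\mathbb P\big[|G|\le\tfrac12|\Sigma^{-1/2}y|\big].$$
Apply Corollary 3.5 to $P_{t-\epsilon/\gamma}(z,\cdot)$ and $\mu_\gamma$. This bounds $\limsup d_z(t)$ by the same expression with $e^{\lambda\epsilon}y$ in place of $y$. Letting $\epsilon\to0$ proves (ii).

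**The upper bound.** Choose $p\ge2$ with $\lambda(1-1/p)>\lambda'$. For $T\ge2$, put
$$P=P_{T/\gamma},\qquad\omega=e^{-\lambda T}(U(z)+U(z')).$$
We claim that, for $\gamma$ small enough depending on $T$,
$$\|P(z,\cdot)-P(z',\cdot)\|_{TV}\le C_1\omega\quad\text{whenever }\omega<1,\tag{20}$$
with $C_1$ independent of $T$.

Consider any sequence of such pairs with $\gamma\to0$. Along a subsequence, $\Phi(\theta)/\sqrt\gamma\to y$ and $\Phi(\theta')/\sqrt\gamma\to y'$. Apply Lemma 3.3 at time $(T-1)/\gamma$, and then Corollary 3.5 with $\epsilon=1$. The two limiting Gaussians have the same covariance, which is at least $(1-e^{-2\lambda})\Sigma$. The upper limit of the distance is thus at most $C_1e^{-\lambda T}|y-y'|$. This is strictly less than $C_1\lim\omega$, so no sequence can violate (20).

If $\omega\ge1$, then (18) gives $\|P(z,\cdot)-P(z',\cdot)\|_U\le C\omega$. If $\omega<1$, then Hölder's inequality, (18) and (20) bound this norm by $C\omega^{1-1/p}$. In both cases (9) holds with
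$$\kappa=Ce^{-\lambda(1-1/p)T},$$
where $C$ does not depend on $T$. Fix $T$ so that $\kappa\le e^{-\lambda'T}$.

By Lemma 3.2, $\|P_{T_\gamma(\theta)}(z,\cdot)-\mu_\gamma\|_U\le C$ for all $z$. Iterating the contraction gives $d_z(T_\gamma(\theta)+s)\le Ce^{-\lambda'\gamma s}$ for $s\ge0$. Before the time $T_\gamma(\theta)$ the bound is trivial.

**The lower bound.** We may assume $\theta\ne0$. Put $m=e^{-\lambda\gamma t}|\Phi(\theta)|$, and define $\tau$ with $R=1$. For $s\le\tau$,
$$|\Phi(\Theta_s)|\ge c\,e^{-\lambda\gamma s}|\Phi(\theta)|.$$
This is obvious if $\tau=0$. Otherwise it follows from (15), since $S(\Theta_s)\ge\max(1,S(\theta)-\gamma s)$.

Use this inequality at $s=t\wedge\tau$, and apply (17) after $\tau$. Markov's inequality gives
$$\mathbb P_z\big[|\Phi(\Theta_t)|<cm/2\big]\le C\sqrt\gamma/m.$$
By Lemma 3.2, also $\mu_\gamma(|\Phi|\ge cm/2)\le C\sqrt\gamma/m$. Therefore
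$$1-d_z(t)\le\min(1,C\sqrt\gamma/m)\le Ce^{\lambda\gamma t}/U(z).$$
Since $U\asymp e^{\lambda\gamma T_\gamma}$, this completes the proof of (i). ∎

### 3.7 Proof of Theorem 2.1

Let $g$ be a homogeneous polynomial of degree $k\ge1$ in $\Phi$. By (14), $\bar v\cdot\nabla g=-k\lambda g$. Integrating (16) against $\mu_\gamma$ gives
$$k\lambda\,\mu_\gamma(g)=\gamma\,\mu_\gamma\big(v\cdot\nabla(\hat v\cdot\nabla g)\big).\tag{21}$$
In particular $\mu_\gamma(\Phi)=O(\gamma)$. Also $\mu_\gamma(|\Phi|^4)=O(\gamma^2)$, by (18).

For tame $f$, the identity $\mu_\gamma(\mathcal L\hat f)=0$ gives $\mu_\gamma(f)=\mu_\gamma(\bar f)+O(\gamma)$. Moreover $\bar f=\bar f(0)+\nabla\bar f(0)\cdot\Phi+O(|\Phi|^2e^{CS})$. Hence
$$\mu_\gamma(f)=\bar f(0)+O(\gamma).\tag{22}$$

Let $D=\frac12\nabla^2\Phi(0)$, that is, $D[y,y']=\mathrm{pr}(y_by'_b)_b$. Inverting $\Phi$ near zero, and using (15) elsewhere, we obtain on all of $\mathcal H$
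$$\theta=\Phi-D[\Phi,\Phi]+g_3+O(|\Phi|^4),$$
where $g_3$ is homogeneous of degree three in $\Phi$. Apply (21) and (22) to the three polynomial terms. Up to errors $O(\gamma^2)$,
$$\mu_\gamma(\Phi)=\frac\gamma\lambda\pi\big(v\cdot\nabla\hat v+2D[v,u]\big),\qquad\mu_\gamma(D[\Phi,\Phi])=\frac\gamma\lambda\pi(D[v,u]),\qquad\mu_\gamma(g_3)=0,$$
where derivatives are taken at $\theta=0$. Thus
$$\mu_\gamma(\theta)=\frac\gamma\lambda\,\pi\big(v\cdot\nabla\hat v+D[v,u]\big)+O(\gamma^2).\tag{23}$$

Put $h(x)=u_{\xi(x)}(x)$. Since $\pi(u)=0$, we have $\pi(D[v,u]_b)=\pi(v_bh)$.

For the other term, extend functions of $\theta$ to $\mathbb R^B$ through $\mathrm{pr}$. Differentiating the Poisson equation shows that $-L_0\partial_i\hat v_b=(\partial_iL_\theta)u_b$ up to an additive constant. Reversibility then gives
$$\pi(v\cdot\nabla\hat v_b)=\sum_i\pi\big(u_i\,(\partial_iL_\theta)u_b\big)=\iint\pi(dx)q(x,dy)\big(h(x)-u_{\xi(y)}(x)\big)\big(u_b(y)-u_b(x)\big).$$
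Symmetrizing in $(x,y)$ replaces the first factor by
$$\tfrac12\big(h(x)-h(y)\big)+\tfrac12\big(u_{\xi(x)}(y)-u_{\xi(y)}(x)\big).$$
The first part contributes $\pi(hL_0u_b)=-\pi(v_bh)$, which cancels the term $D[v,u]$ in (23). The second part gives the stated formula, because $1/(2\lambda)=B/4$. ∎

### 3.8 Proof of Theorem 2.2

Let $y$ be the height of the bin $+1$ minus that of the bin $-1$. Then $S=|y|$ and $\dot y_t=\gamma s_{X_t}$. We first study the walker on $\mathbb Z$ with bins given by $(s_k)$. It jumps from $k$ to $k\pm1$ at rate $e^{y(s_k-s_{k\pm1})/2}$. Modulo $7$, this is metadynamics on a circle, and we denote its invariant law by $\mu^\circ_\gamma$.

**Step 1: a positive current.** Put $\sigma_k=(s_k+s_{k+1})/2$, so that $(\sigma_1,\dots,\sigma_7)=(0,0,1,0,-1,-1,0)$. Define $\varphi$ by $\varphi(1,y)=0$ and
$$\varphi(k+1,y)-\varphi(k,y)=r_k(y):=\frac{e^{y\sigma_k}}{e^y+4+2e^{-y}}.$$
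Then $\varphi(k+7,y)=\varphi(k,y)+1$ and $|\varphi(k,y)-k/7|\le1$.

For each of the two jumps from $k$, the rate times the absolute increment of $\varphi$ equals
$$\frac{e^{ys_k}}{e^y+4+2e^{-y}}\le1.\tag{24}$$
The two contributions to the generator cancel. So $\mathcal L\varphi=\gamma f$, where $f(k,y)=s_k\partial_y\varphi(k,y)$ is periodic, bounded and tame.

The bins of the circle have equal weights at the value $y_*$ with $e^{2y_*}=3/4$. The corresponding law $\pi_*$ gives mass $1/6$ to each site with $s_k=1$, and $1/8$ to each of the others. Set $H_j=\sum_{k=1}^j\pi_*(k)s_k$ and $\omega=\sqrt{12}$. Then
$$24H=(4,1,5,9,6,3,0),\qquad r(y_*)=\frac{(\omega,\omega,3,\omega,4,4,\omega)}{11+4\omega}.$$
Using summation by parts and $r_j'=r_j(\sigma_j-\sum_{i=1}^7r_i\sigma_i)$, we find
$$\pi_*(f(\cdot,y_*))=-\sum_{j=1}^7r_j'(y_*)H_j=\frac{21(11+4\omega)-5(51+14\omega)}{24(11+4\omega)^2}=\frac{14\omega-24}{24(11+4\omega)^2}>0.$$
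By (22), $J=\gamma\mu^\circ_\gamma(f)$ is positive for small $\gamma$. Fix such a $\gamma$. From now on, constants may depend on it.

**Step 2: moving against the current.** Theorem 1.1 on the circle gives a constant $K$ such that, for all $T$,
$$\mathbb E[\varphi(Z_T)-\varphi(Z_0)]\ge JT-K\big(1+\min(|y|,\gamma T)\big).$$
By (12) and Jensen's inequality,
$$\mathbb E|y_T|-|y|\le C-\min(|y|,\gamma T).$$
Let $F=K|y|-\varphi$. For a fixed large $T$, these two bounds give $\mathbb E[F(Z_T)-F(Z_0)]\le-1$ from every starting point.

Between jumps, $F(Z_t)$ has a bounded derivative. Its jumps have size at most $1$ and satisfy (24). Its total variation on $[0,T]$ therefore has an exponential moment bounded uniformly in the starting point. For small $\alpha>0$, Taylor's formula yields $P_Te^{\alpha F}\le e^{-\alpha/2}e^{\alpha F}$.

Summing over consecutive intervals of length $T$, we get $\mathbb E\sup_te^{\alpha F(Z_t)}\le Ce^{\alpha F(Z_0)}$. Since $F\ge-1$ at the site $0$,
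$$\mathbb P_{(k,y)}[X\text{ hits }0]\le Ce^{\alpha K|y|-\alpha k/7}.\tag{25}$$

**Step 3: the segment.** On $\{-N,\dots,N\}$, both bins are within three steps of every site. The first inequality in (6) thus holds with $\Lambda=4$, $n=3$ and $\rho=4^{-3}$. By (12), there are $a,C$ independent of $N$ such that
$$\sup_t\mathbb E_{(N,0)}e^{a|y_t|}\le C.$$
Take $\alpha\le a/K$ in (25).

The walker leaves $N$ at rate $1$, because $s_N=s_{N-1}$. It then moves like the walker on $\mathbb Z$ until it reaches $0$ or $N$. By (25), the expected number of excursions that start before time $t$ and reach $0$ is at most
$$Ce^{-\alpha N/7}\int_0^t\mathbb Ee^{\alpha K|y_s|}\,ds\le Cte^{-\alpha N/7}.$$
This bounds $\mathbb P_{(N,0)}[X_t\le0]$. By uniqueness, $\mu_\gamma$ is invariant under $k\mapsto-k$, so it gives mass at least $1/2$ to $\{k\le0\}$. The theorem follows. ∎
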